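# A short proof of Theorems A and B for cohesive sheaves in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a cohesive sheaf over a pseudoconvex open set has a complete resolution and no higher cohomology. The proof works in every separable Banach space with the bounded approximation property. Beyond basic facts, it quotes only two classical theorems about open subsets of $\mathbb C^m$. Its main tool is an elementary localization lemma, which also gives plurisubharmonic domination on every pseudoconvex open subset of every separable Banach space.

## 1. Introduction

**Theorem 1.** *Let $X$ be a complex Banach space admitting bounded finite rank operators $\pi_n:X\to X$ with $\pi_nx\to x$ for every $x$. Let $\mathcal A$ be a cohesive sheaf over a pseudoconvex open set $\Omega\subset X$. Then*

(a) *$\mathcal A$ has a complete resolution over $\Omega$;*

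(b) *$H^q(\Omega,\mathcal A)=0$ for $q\ge1$;*

(c) *$H^q(\Omega,\mathbf{Hom}(\mathcal E,\mathcal A))=0$ for $q\geq 1$ and every plain sheaf $\mathcal E$.*

The hypothesis says that $X$ is separable and has the bounded approximation property. It holds if $X$ has a Schauder basis, so Theorem 1 contains the main theorem of Lempert [L1, Theorems 2 and 9.1].

### Previous work

Lempert [L1] proved the theorem for spaces with a Schauder basis that satisfy a Runge approximation hypothesis. By [L2], these include the spaces with an unconditional basis. See also Patyi's parallel work [P1] and the joint paper [LP]. Patyi [P3, P4] later removed the Runge hypothesis and reached the generality above. Thus the statement of Theorem 1 is known.

The known proof has three layers:

1. plurisubharmonic domination [L3, P4];
2. cohomology vanishing for Banach bundles [L4, P2];
3. the passage from bundles to cohesive sheaves [L1, §§4, 6–9], [LP], which uses both earlier layers.

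### What is new

We show that a local property of pseudoconvex sets in a separable space holds globally once it passes to unions of two sets and to increasing unions (§3). Both kinds of union can be glued without cocycle conditions.

The third layer then reduces to one gluing lemma and one Mayer–Vietoris sequence (§4). It needs only the case $q=1$ of the second layer. It no longer uses domination, the exhaustion by ball bundles, the "Three lemma" [L1, §§4.4–4.5], or the Čech theory of infinite resolutions [L1, §6].

We also prove what we need of the first two layers, which [L1] quotes. Domination follows from the same localization lemma (§5). We obtain it for all pseudoconvex sets in all separable spaces. This appears to be new: [P4] requires the bounded approximation property or convexity, and leaves the general case open. The bundle theorem takes one approximation argument (§6), with no renorming and no Runge theorem in infinite dimensions.

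Several devices are borrowed. Arguments by shrinking sets occur in [L3, P4], and bisection in [L1, §8.6]. Gluing by elementary matrices and a homotopy follows Cartan's method, as adapted in [Le], [L1, §8] and [P2]. The dilation in Lemma 7 is a variant of [P4, Lemma 2.3]. The reduction to finite dimensional Hartogs domains in §6 adapts Lempert's method [L4, L5].

### Results used without proof

Let $D\subset\mathbb C^m$ be pseudoconvex and open.

**(B)** $H^1(D,L)=0$ for every holomorphic Banach vector bundle $L\to D$ (Bungart [Bu], Leiterer [Le]).

**(H)** The hulls of a compact subset of $D$ with respect to holomorphic functions and to plurisubharmonic functions on $D$ coincide [H, Theorem 4.3.4].

## 2. Definitions

We write psh for plurisubharmonic. An open subset of a Banach space is *pseudoconvex* if its intersections with finite dimensional subspaces are. Convex open sets and finite intersections of pseudoconvex sets are pseudoconvex. If $v$ is psh on a pseudoconvex set, then $\{v<c\}$ and $\{(x,t):|t|<e^{-v(x)}\}$ are pseudoconvex.

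On a pseudoconvex $\Omega$, the function $-\log\operatorname{dist}(\cdot,X\setminus\Omega)$ is psh [M, §37]. Hence
$$\phi(x)=\max\{\|x\|,\,-\log\operatorname{dist}(x,X\setminus\Omega)\}$$
is continuous and psh on $\Omega$. The sets $\{\phi<m\}$ are bounded and pseudoconvex, and their closures lie in $\Omega$.

The following notions are those of [L1]. A *plain sheaf* is the sheaf $\mathcal O^E$ of holomorphic germs with values in a Banach space $E$. A *plain homomorphism* $\mathcal O^E\to\mathcal O^F$ is one given by a holomorphic $\operatorname{Hom}(E,F)$-valued function.

An *analytic sheaf* is a sheaf $\mathcal A$ of $\mathcal O$-modules together with submodules $\mathbf{Hom}(\mathcal E,\mathcal A)\subset\mathbf{Hom}_{\mathcal O}(\mathcal E,\mathcal A)$, one for each plain $\mathcal E$. These must be stable under composition with germs of plain homomorphisms, and $\mathbf{Hom}(\mathcal O,\mathcal A)=\mathbf{Hom}_{\mathcal O}(\mathcal O,\mathcal A)\cong\mathcal A$. Their sections are the *analytic homomorphisms* $\mathcal E\to\mathcal A$. For plain sheaves, $\mathbf{Hom}(\mathcal O^E,\mathcal O^F)=\mathcal O^{\operatorname{Hom}(E,F)}$. A homomorphism into a submodule of $\mathcal A$ is analytic if it is analytic as a map into $\mathcal A$.

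A *complete resolution* of $\mathcal A$ over $U$ is a complex of analytic homomorphisms
$$\cdots\to\mathcal F_2\to\mathcal F_1\xrightarrow{\ \alpha\ }\mathcal A\to0$$
over $U$, with each $\mathcal F_k$ plain, that becomes exact under $\Gamma(V,\mathbf{Hom}(\mathcal E,\cdot))$ for all plain $\mathcal E$ and all pseudoconvex $V\subset U$. The sheaf is *cohesive* if it has a complete resolution near each point. Two facts are immediate from the definition.

**(R1)** Over a pseudoconvex $V\subset U$, every analytic homomorphism from a plain sheaf to $\mathcal A$ equals $\alpha\mu$ for some plain $\mu$.

**(R2)** For plain $\mathcal E$, the sequence $\cdots\to\mathcal F_3\to\mathcal F_2\oplus\mathcal E\to\ker\alpha\oplus\mathcal E\to0$ is a complete resolution.

Finally, an *affine bundle* is a holomorphic fibre bundle whose fibre is a Banach space $E$ and whose transition maps are $e\mapsto g(x)e+f(x)$. Here $g$ and $f$ are holomorphic, with values in $\mathrm{GL}(E)$ and $E$. The analytic input for §4 is the following form of the theorem of [L4, P2], which we prove in §6.

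**Proposition 2.** *If $X$ is as in Theorem 1, every affine bundle over a pseudoconvex open subset of $X$ has a holomorphic section.*

## 3. Localization

Let $X$ be separable and let $\Omega\subset X$ be pseudoconvex and nonempty. Fix finite dimensional subspaces $X_1\subset X_2\subset\cdots$ with dense union. The seminorms $d_n=\operatorname{dist}(\cdot,X_n)$ decrease pointwise to $0$.

**Lemma 3.** *Suppose some pseudoconvex subsets of $\Omega$ are called good, and the following hold for pseudoconvex $U\subset\Omega$.*

(i) *Each point of $\Omega$ has a neighbourhood all of whose pseudoconvex subsets are good.*

(ii) *$U$ is good if $U\cap\{\ell<b\}$ and $U\cap\{\ell>a\}$ are good for some continuous real linear form $\ell$ and some $a<b$.*

(iii) *$U$ is good if, for some $\varepsilon>0$, all the sets $U\cap\{d_n<\varepsilon\}$ are good.*

*Then every set $\{\phi<m\}$ is good.*

*Proof.* Call the other pseudoconvex subsets bad. We show that a bounded bad set $U$ contains bad sets of arbitrarily small diameter.

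Let $\varepsilon>0$. By (iii), some $U'=U\cap\{d_n<\varepsilon\}$ is bad. By compactness and Hahn–Banach, there are real linear forms $\ell_1,\dots,\ell_k$ on $X$, of norm at most $1$, such that $\|z\|\le2\max_j|\ell_j(z)|$ on $X_n$.

By (ii), a bounded bad set has a bad subset on which the oscillation of a given $\ell_j$ is at most $2/3$ as large. Finitely many such steps give a bad $U''\subset U'$ on which every $\ell_j$ oscillates by at most $\varepsilon$. For $x,x'\in U''$, choose $z\in X_n$ with $\|x-x'-z\|<2\varepsilon$. Then $|\ell_j(z)|\le3\varepsilon$ for all $j$, so $\|z\|\le6\varepsilon$ and $\|x-x'\|\le8\varepsilon$.

If $\{\phi<m\}$ were bad, it would therefore contain a decreasing sequence of bad sets with diameters tending to $0$. Bad sets are nonempty by (i). So the sequence would shrink to a point of $\overline{\{\phi<m\}}\subset\Omega$, contradicting (i). ∎

A *chain* is either a pair $U_1,U_2$ or an increasing sequence $U_1\subset U_2\subset\cdots$ of pseudoconvex sets, whose union is pseudoconvex. The covers in (ii) and (iii) are chains, and so is the cover of $\Omega$ by the sets $\{\phi<m\}$. This gives:

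**Corollary 4.** *If* (i) *holds and the union of every chain of good sets is good, then $\Omega$ is good.*

## 4. Proof of Theorem 1 from Proposition 2

For a chain $(U_n)$ with union $U$, put $W_n=U_n\cap U_{n+1}$ for consecutive indices. For each $x$, the indices $n$ with $x\in U_n$ form an interval. Hence sections over the $U_n$ that agree on the $W_n$ glue. Likewise, arbitrary transition maps on the $W_n$ define a bundle over $U$.

In particular, for a sheaf $\mathcal S$ of abelian groups, the map
$$\delta:\prod_n\mathcal S(U_n)\to\prod_n\mathcal S(W_n),\qquad(\delta s)_n=s_{n+1}-s_n,$$
has kernel $\mathcal S(U)$. Proposition 2, applied to bundles glued by translations, shows that
$$\delta\text{ is onto when }\mathcal S\text{ is plain.}\tag{1}$$

**Lemma 5.** *If an analytic sheaf $\mathcal A$ has a complete resolution over each member of a chain, it has one over the union $U$.*

*Proof. Step 1: gluing the first maps.* Let $\alpha_n:\mathcal O^{E_n}\to\mathcal A$ be the map onto $\mathcal A$ in a complete resolution over $U_n$. By (R1), over $W_n$ we have $\alpha_{n+1}=\alpha_n\mu_n$ and $\alpha_n=\alpha_{n+1}\nu_n$ with $\mu_n,\nu_n$ plain. Let $F$ be the $\ell^1$-sum of the $E_n$, with inclusions $i_n$ and projections $p_n$. Put
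$$\beta_n=\alpha_np_n,\qquad P_n=i_n\mu_np_{n+1},\qquad Q_n=i_{n+1}\nu_np_n.$$
Over $W_n$ we have $P_n^2=Q_n^2=0$ and
$$\beta_n(1+P_n)=\beta_n+\beta_{n+1}=\beta_{n+1}(1+Q_n).$$
Thus $g_n(t)=(1+tP_n)(1-tQ_n)$ is invertible for $0\le t\le1$, with $g_n(0)=1$ and $\beta_{n+1}=\beta_ng_n(1)$.

Let a dot denote $d/dt$. Consider the following equations for holomorphic maps $a_n:U_n\to C([0,1],\operatorname{End}F)$:
$$a_n=\dot g_ng_n^{-1}+g_na_{n+1}g_n^{-1}\quad\text{on }W_n.$$
They describe a section of an affine bundle over $U$, so they have a solution by Proposition 2.

Solve the linear equations $\dot h_n=a_nh_n$, $h_n(0)=1$. Each $h_n(t)$ is a holomorphic map $U_n\to\mathrm{GL}(F)$. Over $W_n$, the product $g_nh_{n+1}$ solves the same initial value problem as $h_n$, so $h_n=g_nh_{n+1}$. Therefore the maps $\beta_nh_n(1)$ agree on the $W_n$. They define an analytic homomorphism $\beta:\mathcal O^F\to\mathcal A$ over $U$.

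*Step 2: iteration.* Over $U_n$ we have $\beta=\alpha_np_nh_n(1)$, so $\beta$ has the lifting property (R1) there. Also, $h_n(1)$ identifies $\ker\beta|U_n$ with $\ker\alpha_n\oplus\mathcal O^{\ker p_n}$, which has a complete resolution by (R2). We can therefore apply Step 1 to $\ker\beta$, and continue. The result is a complex
$$\cdots\xrightarrow{\partial}\mathcal F_2\xrightarrow{\partial}\mathcal F_1\xrightarrow{\partial}\mathcal F_0=\mathcal A\to0$$
over $U$ that is a complete resolution over each $U_n$.

*Step 3: exactness over $U$.* Fix a plain $\mathcal E$ and a pseudoconvex $V\subset U$, and put $\mathcal S_k=\mathbf{Hom}(\mathcal E,\mathcal F_k)$. Let $k\ge0$ and let $s\in\mathcal S_k(V)$ satisfy $\partial s=0$. Exactness over the $U_n$ gives
$$s=\partial f_n\ \text{ on }V\cap U_n,\qquad f_{n+1}-f_n=\partial b_n\ \text{ on }V\cap W_n,$$
with sections $f_n$ of $\mathcal S_{k+1}$ and $b_n$ of $\mathcal S_{k+2}$.

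The sets $V\cap U_n$ form a chain and $\mathcal S_{k+2}$ is plain. By (1), $b_n=c_{n+1}-c_n$ with $c_n\in\mathcal S_{k+2}(V\cap U_n)$. The sections $f_n-\partial c_n$ then glue to an $f\in\mathcal S_{k+1}(V)$ with $\partial f=s$. ∎

**Proof of (a).** Call a pseudoconvex set good if $\mathcal A$ has a complete resolution over it. Cohesion gives (i). By Lemma 5 and Corollary 4, $\Omega$ is good. ∎

**Proof of (b) and (c).** Part (b) is the case $\mathcal E=\mathcal O$ of (c). Put $\mathcal S=\mathbf{Hom}(\mathcal E,\mathcal A)$. By (a), the plain sheaf $\mathbf{Hom}(\mathcal E,\mathcal F_1)$ maps to $\mathcal S$, surjectively on sections over every pseudoconvex set. So by (1), $\delta$ is onto for $\mathcal S$ and every chain in $\Omega$.

The map $\delta$ is also onto for any flabby sheaf: choose $s_1,s_2,\dots$ successively, extending from $W_n$ to $U_{n+1}$. A flabby resolution of $\mathcal S$ therefore gives, for each chain, the exact sequence
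$$\prod H^{q-1}(U_n,\mathcal S)\xrightarrow{\delta}\prod H^{q-1}(W_n,\mathcal S)\to H^q(U,\mathcal S)\to\prod H^q(U_n,\mathcal S).$$

We prove by induction on $q\ge1$ that $H^q(V,\mathcal S)=0$ for all pseudoconvex $V\subset\Omega$. The last arrow above is injective. For $q=1$ this holds because $\delta$ is onto, and for $q>1$ by the inductive hypothesis.

Given $\xi\in H^q(V,\mathcal S)$, call a pseudoconvex $U\subset V$ good if $\xi|U=0$. A class of positive degree vanishes near each point, so (i) holds. By the injectivity just noted, the union of a chain of good sets is good. Corollary 4, applied to $V$, gives $\xi=0$. ∎

It remains to prove Proposition 2. The next two sections do not use §4.

## 5. Plurisubharmonic domination

**Theorem 6.** *Let $\Omega$ be a pseudoconvex open subset of a separable Banach space $X$. If $u:\Omega\to\mathbb R$ is locally bounded above, then $u\le v$ for some continuous psh function $v$ on $\Omega$.*

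**Lemma 7.** *Let $\psi_1\ge\psi_2\ge\cdots$ be continuous psh functions on an open set $D\subset X$, with $\inf_n\psi_n<-1$ everywhere. Let $v_1,v_2,\dots$ be continuous psh functions on $X$. Then there is a continuous psh $v$ on $D$ such that $v(x)\ge v_n(x)$ whenever $n$ is the first index with $\psi_n(x)<0$.*

*Proof.* For $x\in X$, $s\in\mathbb R$ and constants $\lambda_n>0$, put
$$m_n(x,s)=s+\max_{t\in\mathbb C,\ |t|\le1}v_{n+1}(te^sx),\qquad w_n(x)=m_n(x,\lambda_n\psi_n(x))\quad(x\in D).$$
The function $m_n$ is continuous, and increasing in $s$.

To see that $w_n$ is psh, let $x(\zeta)$, $|\zeta|\le1$, be an affine disc in $D$. For any polynomial $g$, the function
$$m_n(x(\zeta),\operatorname{Re}g(\zeta))=\operatorname{Re}g(\zeta)+\max_{|t|\le1}v_{n+1}\bigl(te^{g(\zeta)}x(\zeta)\bigr)$$
is subharmonic. Choose polynomials $g_k$ whose real parts tend to $\lambda_n\psi_n(x(\zeta))$ uniformly from above on $|\zeta|=1$. Then $\operatorname{Re}g_k(0)\ge\lambda_n\psi_n(x(0))$. So $w_n(x(0))$ is at most the mean of $m_n(x(\zeta),\operatorname{Re}g_k(\zeta))$ over the circle. These means tend to the mean of $w_n(x(\zeta))$, as required.

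Clearly $w_n\ge v_{n+1}$ where $\psi_n\ge0$. Since $v_{n+1}$ is bounded near $0$, we can take $\lambda_n$ so large that $w_n\le0$ on $\{\psi_n<-1,\ \|x\|<n\}$. These open sets increase to $D$. Hence $v=\max(0,v_1,w_1,w_2,\dots)$ is locally a finite maximum, and it has the required properties. ∎

*Proof of Theorem 6.* Call a pseudoconvex $U\subset\Omega$ good if $u$ is dominated on $U$ by a continuous psh function defined on all of $X$. In Lemma 3, constants give (i) and the maximum of two functions gives (ii). Lemma 7, with $D=X$ and $\psi_n=2d_n/\varepsilon-2$, gives (iii).

Thus every set $\{\phi<n\}$ is good. Now apply Lemma 7 with $D=\Omega$ and $\psi_n=\phi-n$. ∎

## 6. Sections of affine bundles

We first recall how (B) and (H) give the Oka–Weil theorem for affine bundles.

**Lemma 8.** *Let $T$ be an affine bundle over a pseudoconvex $D\subset\mathbb C^m$. Then $T$ has a holomorphic section. If $\psi$ is continuous and psh on $D$ and $K=\{\psi\le0\}$ is compact, then every holomorphic section near $K$ is a uniform limit on $K$ of holomorphic sections over $D$.*

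*Proof.* The differences of local sections form a cocycle in a Banach vector bundle. By (B), $T$ has a global section, so we may regard it as a vector bundle.

Let $s$ be a section over an open $G$, where $K\subset G\Subset D$. By (H) there are $f_1,\dots,f_k\in\mathcal O(D)$ such that $D'=\{\max_j|f_j|<1\}$ contains $K$ and misses $\partial G$. Extend $s|D'\cap G$ by zero to $D'$. By induction on $k$, it suffices to approximate a section $s$ over a set $\{|f|<1\}$, uniformly on compact subsets, by sections over $D$.

Pull $T$ back to $D\times\{|w|<1\}$. On its sheaf of sections, multiplication by $w-f(z)$ is injective, and the cokernel is the sheaf of sections over the graph $w=f(z)$. By (B), $s$ extends from the graph to a section $\sum_js_j(z)w^j$, with each $s_j$ holomorphic on $D$. The partial sums of $s=\sum_js_jf^j$ give the approximation. ∎

**Proof of Proposition 2.** Let $T$ be an affine bundle with fibre $E$ over a pseudoconvex $\Omega\subset X$. Let $B$ be the open unit ball of $X$, and put $\rho_n=1-\pi_n$. By uniform boundedness, there is an $M\ge1$ with $\|\pi_n\|,\|\rho_n\|\le M$ for all $n$.

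*Step 1: a radius function.* Using a continuous partition of unity, patch the origins and the norms of the charts of $T$. This gives a continuous section $o$, and norms for differences of points in each fibre. A $T$-valued map is called *bounded* if its distance from $o$ is bounded.

Call a chart *tame* if, in it, $o$ is bounded and the fibre norms are uniformly equivalent to the norm of $E$. Every point has a neighbourhood with a tame chart. The transition data $g,f$ between two tame charts are bounded.

Let $R(x)$ be the supremum of the radii $\le1$ of balls about $x$ that lie in $\Omega$ and carry a tame chart. It is locally bounded away from $0$. Theorem 6 gives a continuous psh $v$ with $v(x)\ge\|x\|+\log(2/R(x))$.

Give $X\oplus\mathbb C$ the norm $\|x\|+|t|$. For $x\in X$, let $r(x)$ be the distance from $(x,0)$ to the complement of the pseudoconvex set $\{(x',t)\in\Omega\times\mathbb C:|t|<e^{-v(x')}\}$. Then $r\le e^{-v}$ on $\Omega$, and:

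- $r$ is $1$-Lipschitz, $\Omega=\{r>0\}$, and $r(x)\le e^{-\|x\|}$;
- $-\log r$ is psh on $\Omega$;
- each ball $x+r(x)B$, $x\in\Omega$, carries a tame chart.

*Step 2: bundles over finite dimensional bases.* The set
$$H_n=\{(z,t)\in\pi_nX\times\mathbb C:|t|<r(z)\}$$
is finite dimensional and pseudoconvex. Define an affine bundle $T^n\to H_n$ as follows. Its fibre over $(z,t)$ consists of the bounded holomorphic maps $\eta:B\to T$ with $\eta(y)\in T_{z+ty}$, and carries the supremum distance.

A tame chart on $z_0+r(z_0)B$ identifies the fibres over $\{\|z-z_0\|+|t|<r(z_0)\}$ with the Banach space $H^\infty(B,E)$, with uniformly equivalent norms. The transition maps are
$$\eta(y)\mapsto g(z+ty)\eta(y)+f(z+ty).$$
They are holomorphic in $(z,t)$ by Cauchy's estimates, because $g$ and $f$ are bounded. For the same reason, a holomorphic section of $T^n$ over an open $G\subset H_n$ is just a holomorphic map $\sigma(z,t,y)\in T_{z+ty}$ on $G\times B$ that is bounded on $K\times B$ for each compact $K\subset G$.

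A section $\sigma_n$ over $H_n$ gives a section of $T$ over $\Omega_n=\{x:\|\rho_nx\|<r(\pi_nx)\}\subset\Omega$, namely
$$s_n(x)=\frac1{2\pi i}\int_{|t|=\tau}\sigma_n\Bigl(\pi_nx,\,t,\,\frac{\rho_nx}{t}\Bigr)\frac{dt}t,\qquad\|\rho_nx\|<\tau<r(\pi_nx).\tag2$$
This is a mean of points of the affine space $T_x$. It is independent of $\tau$ by Cauchy's theorem, and so it is holomorphic in $x$.

For $c>0$, the set $\{(z,t)\in H_n:r(z)\ge c,\ |t|=r(z)/2\}$ is compact. Taking $\tau=r(\pi_nx)/2$ in (2) therefore shows that
$$s_n\text{ is bounded on }\{x:\ 2\|\rho_nx\|<r(\pi_nx),\ \ r(\pi_nx)\ge c\}.\tag3$$

*Step 3: choice of the $\sigma_n$.* Let $\sigma_1$ be any section of $T^1$; one exists by Lemma 8. Given $\sigma_n$, put $p(z,t)=\|\rho_nz\|+M|t|$ and
$$G_n=\{(z,t)\in H_{n+1}:3p<r(z)\},\qquad K_n=\{(z,t)\in H_{n+1}:\max(4p,1/n)\le r(z)\}.$$
Then $K_n$ is a compact subset of $G_n$. Since $p$ is a seminorm, the function $\log\max(4p,1/n)-\log r(z)$ that defines $K_n$ is continuous and psh.

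Let $(z,t)\in G_n$, $y\in B$ and $x=z+ty$. Both vectors
$$\rho_nx=\rho_nz+t\rho_ny,\qquad\pi_nx-z=-\rho_nz+t\pi_ny$$
have norm less than $r(z)/3$. As $r$ is $1$-Lipschitz,
$$r(\pi_nx)>\tfrac23r(z)>2\|\rho_nx\|.$$
By (3), $s_n(z+ty)$ is therefore a holomorphic section of $T^{n+1}$ over $G_n$. Lemma 8 gives a section $\sigma_{n+1}$ over $H_{n+1}$ with
$$\|\sigma_{n+1}(z,t,y)-s_n(z+ty)\|\le2^{-n}\quad\text{on }K_n\times B.\tag4$$

*Step 4: convergence.* Fix $a\in\Omega$ and put $\tau=r(a)/(8M)$. As $x\to a$ and $n\to\infty$ jointly, the uniform bound on the operators gives
$$\pi_{n+1}x\to a,\qquad\rho_{n+1}x\to0,\qquad\rho_n\pi_{n+1}x\to0.$$
So there are a neighbourhood $V$ of $a$ and an $n_0$ such that
$$(\pi_{n+1}x,\,t,\,\rho_{n+1}x/t)\in K_n\times B\qquad\text{for }x\in V,\ n\ge n_0,\ |t|=\tau.$$
At these points $z+ty=x$; in particular, $V\subset\Omega_n\cap\Omega_{n+1}$. Averaging (4) over $|t|=\tau$ and using (2), we get
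$$\|s_{n+1}(x)-s_n(x)\|\le2^{-n}\qquad(x\in V,\ n\ge n_0).$$
Thus the $s_n$ converge locally uniformly on $\Omega$ to a holomorphic section of $T$. This proves Proposition 2 and completes the proof of Theorem 1. ∎
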